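# A sextic Calabi–Yau algebra of polynomial growth, and the complete list of types on at most three vertices

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\Bbbk$ be algebraically closed of characteristic zero. Paths compose from left to right. We study algebras satisfying the following hypothesis.

**(H)** $A=\Bbbk Q/I$, where $Q$ is a connected quiver with $n$ vertices and $I\subseteq \Bbbk Q_{\ge2}$ is homogeneous for path length. The algebra $A$ is twisted Calabi–Yau (CY) of dimension 3, and $g=\operatorname{GKdim}A<\infty$.

Such an algebra is defined by a twisted superpotential of some degree $d\ge3$ [BSW]. Its *type* is $(M,P,d)$, where $M$ is the incidence matrix and $P$ is the Nakayama permutation of the vertices.

**Previous results.**

- Reyes and Rogalski [RR] proved that if $M$ is normal and $g\geq 3$, then $g=3$ and $d\in\{3,4\}$.
- *Assuming* $g=3$ and $d\in\{3,4\}$, Gaddis and Rogalski [GR] listed the types for $n=2,3$, partly by computer search. They left three types undecided, and they expected both assumptions to be automatic.
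- Under the same assumptions, [GLNW] treats part of the case $n=4$. Kaygun [Ka] realized one four-vertex type left open there and found parity constraints on the Hilbert series.
- The conjecture that always $d\in\{3,4\}$ is recorded as open in the 2026 papers [GK] and [Ka].

We disprove that conjecture. We also complete the classification for $n\le 3$, with neither assumption.

**Theorem A.** *Let $Q$ consist of three vertices $H_1,H_2,H_3$ joined by seven paths of length two with distinct midpoints,*
$$x_1,x_2:H_1\to\bullet\to H_2,\qquad y_1,y_2:H_2\to\bullet\to H_3,\qquad z_1,z_2,z_3:H_3\to\bullet\to H_1 .$$
*Let $\zeta$ be a primitive cube root of unity, let $c\in\Bbbk$ with $c^3\ne0,1$, and put $c_k=\zeta^kc$. The Jacobian algebra of*
$$W=\sum_{k=1}^3\Big(4(1-c_k)^2x_1y_1+(1-c_k)(2+c_k)(x_1y_2+x_2y_1)+(1+c_k+c_k^2)x_2y_2\Big)z_k$$
*is noetherian, is Calabi–Yau of dimension 3, and has GK dimension 3. Thus it satisfies (H) with $n=10$ and $d=6$.*

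We write matrices by rows, and put $C=[010|001|100]$.

**Theorem B.** *If $A$ satisfies (H) and $n\le3$, then $g=3$ and $d\in\{3,4\}$. Up to relabelling, the types that occur are exactly the following.*

| $n,\ P$ | $d=3$ | $d=4$ |
|---|---|---|
| $1,\ I$ | $[3]$ | $[2]$ |
| $2,\ I$ | $[12\vert21]$, $[21\vert12]$ | $[11\vert11]$, $[02\vert20]$ |
| $2,\ (12)$ | $[12\vert21]$, $[21\vert12]$, $[03\vert30]$ | $[11\vert11]$ |
| $3,\ C$ | $2I+C$, $I+2C^2$, $2C+C^2$, $I+C+C^2$ | $C+C^2$, $I+C$, $I+C^2$, $2C$ |
| $3,\ (23)$ | $[211\vert110\vert101]$, $[211\vert101\vert110]$, $[111\vert111\vert111]$, $[111\vert102\vert120]$ | $[111\vert100\vert100]$, $[011\vert110\vert101]^*$, $[011\vert101\vert110]^*$ |
| $3,\ I$ | $[211\vert110\vert101]$, $[211\vert101\vert110]$, $[111\vert111\vert111]$, $[111\vert120\vert102]$, and $[0a0\vert00b\vert c00]$ with $a^2+b^2+c^2=abc>0$ | $[111\vert100\vert100]$, $[011\vert110\vert101]$, $[011\vert101\vert110]$, $I+C$ |

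The two starred types were undecided in [GR]. Their third undecided type, $([110|011|201],I,4)$, does not occur.

**Theorem C.** *Under (H), for any $n$, the integer $g$ is odd and at least 3. If $P$ has at most two orbits, or if $M$ is symmetric, then $g=3$, $d\in\{3,4\}$, and $M$ has spectral radius $d/(d-2)$.*

In particular, the two assumptions are also unnecessary in the cases treated in [GLNW]. We do not decide whether $g=3$ for all $n$, or whether $d=5$ or $d\ge7$ can occur. The new arguments use no computer calculation.

## 2. Standard facts

Let $V$ be the span of the arrows and $R$ the span of the defining relations. Put $V_{ij}=e_iVe_j$ and $R_{ij}=e_iRe_j$. The superpotential $\omega$ is invariant under the rotation $a_1\cdots a_d\mapsto\sigma(a_d)a_1\cdots a_{d-1}$, for a graded automorphism $\sigma$. Write
$$\omega=\sum_a a\rho_a=\sum_a\rho'_aa,\qquad \omega_i=e_i\omega,\qquad\Omega=\bigoplus_i \Bbbk\omega_i .$$

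By [BSW, Theorem 6.8] and [RR, Proposition 8.2], both $\{\rho_a\}$ and $\{\rho'_a\}$ are bases of $R$, and
$$0\to\Omega\otimes A\to R\otimes A\to V\otimes A\to A\to A_0\to0 \tag{1}$$
is exact. Tensor products are over $A_0$, and each map moves final letters into $A$. Also $\operatorname{Ext}^i_A(A_0,A)=0$ for $i\neq 3$, and $MP=PM$. The matrix Hilbert series is
$$h(t)=p(t)^{-1},\qquad p(t)=I-Mt+PM^Tt^{d-1}-Pt^d .$$
All zeros of $\det p$ are roots of unity, and $g$ is the order of the pole of the total Hilbert series at $t=1$ [RR, §2].

Suppose $P=I$. Then $\dim R_{ij}=M_{ji}$. A vertex has at most $3$ loops if $d=3$, at most $2$ if $d=4,5$, and at most $1$ if $d\ge6$ [GR, §3]. Exactness of (1) gives the following facts and their mirror images.

* **(F1)** $RV\cap VR=\Omega$. If $d=4$, then also $RV^2\cap V^2R\subseteq\Omega V$.
* **(F2)** Let $b:j\to i$ be an arrow and write $\rho'_b=\sum_a av_a$. If $v\in e_jA$ satisfies $v_av=0$ for all $a$, then $v=bq$ for some $q\in e_iA$ with $aq=0$ for every arrow $a\ne b$.
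* **(F3)** If $b$ is the only arrow into $i$, then left multiplication by $b$ is injective on $e_iA$.

## 3. Proof of Theorem C

Let $N$ be the restriction of $M$ to the $P$-fixed subspace of $\mathbb R^n$. This subspace is also stable under $M^T$, and it contains the all-ones vector $\mathbf 1$. Write $N=S+K$ with $S$ symmetric and $K$ skew. Put
$$\lambda=\frac d{d-2},\qquad \theta=\frac{\lambda(\lambda^2-1)}{24},\qquad t=e^{-2u/(d-2)},\qquad \epsilon=\tanh u,$$
$$\nu=\frac{\sinh\lambda u}{\sinh u}=\lambda+4\theta\epsilon^2+O(\epsilon^4).$$
On the fixed subspace,
$$F:=\frac{t^{-d/2}p(t)}{2\cosh u}=\epsilon(\nu-S)-K. \tag{2}$$
Since $F(-u)^T=-F(u)$, the function $\mathbf 1^TF^{-1}\mathbf 1$ is odd. It is bounded below by a positive constant as $u\to0^+$. So it has a pole of odd order, and $g$ is odd.

Suppose $g=1$. The Hilbert series has nonnegative coefficients, so all its poles are simple and $\dim A_j$ is bounded. Let $\pi$ be the quotient functor that kills torsion graded modules, meaning unions of finite-dimensional modules.

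A nontorsion module has a nontorsion element in every large degree, because $A$ is generated in degrees $0$ and $1$. Hence $\pi A$ has length at most $\sup_j\dim A_j$. Choose a simple subobject $\mathcal S\subseteq\pi A$. The same observation gives an epimorphism $\pi A\to\mathcal S(j)$ for every large $j$. By Jordan–Hölder, $\mathcal S(q)\cong\mathcal S$ for some $q>0$. We obtain a nonzero map
$$\pi A\twoheadrightarrow\mathcal S(-q)\hookrightarrow\pi A(-q).$$
But $\operatorname{Ext}^i_A(A/A_{\ge j},A)=0$ for $i=0,1$, so
$$\operatorname{Hom}(\pi A,\pi A(-q))=\varinjlim_j\operatorname{Hom}(A_{\ge j},A(-q))=A_{-q}=0 .$$
This contradiction shows that $g\ge3$.

Since $F^{-1}$ has a pole, $K$ is singular. If $P$ has at most two orbits, this forces $K=0$. If $M$ is symmetric, then $K=0$ trivially. In both cases $F^{-1}=\epsilon^{-1}(\nu-N)^{-1}$ with $N$ symmetric. The pole has order $3$ if $\lambda$ is an eigenvalue of $N$, and order $1$ otherwise.

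So $g=3$, and the rational number $\lambda$ is an eigenvalue of the integer matrix $M$. Hence $\lambda$ is an integer, which means $d\in\{3,4\}$. Finally, $M$ has a $P$-fixed nonnegative eigenvector for its spectral radius. If that radius exceeded $\lambda$, then $\det p$ would vanish in $(0,1)$. ∎

## 4. Proof of Theorem A

We obtain $(Q,W)$ from a McKay quiver by five mutations. Mutating McKay quivers goes back to [IR] and is also used in [GR]. Our sequence was suggested by the three-block collections of [KN] on a del Pezzo surface of degree one.

Call a quiver with potential *good* if its complete Ginzburg dg algebra has cohomology only in degree zero. We use two theorems.

* A homogeneous potential of degree at least 3 is good if and only if its uncompleted Jacobian algebra is 3-CY [G, Theorem 5.3.1 and Corollary 5.4.3]. Completion is harmless here, since it replaces a direct sum of weight spaces by their product.
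* In a quiver without loops, mutation [DWZ] at a vertex on no 2-cycle preserves goodness. The two complete Jacobian algebras are then derived equivalent [KY, Theorem 3.2 and §6].

Recall that mutation replaces each path $ab$ through the vertex by an arrow $[ab]$, reverses the incident arrows, and adds $\sum[ab]b^*a^*$ to the potential. One then removes trivial summands.

We need only one rule for this last step. Suppose the potential is $m(f-\varphi)+W'(f)$, where $m,f$ are arrows, $W'$ does not involve $m$, and $\varphi$ involves neither. Then we may delete $m,f$ and keep $W'(\varphi)$. Indeed, the substitution $f\mapsto f+\varphi$ gives $(m+\psi)f+W'(\varphi)$ up to rotation, and we then substitute $m\mapsto m-\psi$.

### 4.1 The starting potential

Let $E$ have basis $e_j$, $j\in\mathbb Z/3$, with dual basis $v_j$. Put
$$w=\sum_{i+j+l=0}w(j-l)\,v_iv_jv_l,\qquad w(0)=c,\quad w(\pm1)=1 .$$
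Its Jacobian algebra $T$ has relations $v_iv_j+v_jv_i+cv_l^2$ for distinct $i,j,l$. Since $c^3\neq1$, this is a nondegenerate Sklyanin algebra [ATV], so it is 3-CY.

The relations give $[v_i^2,v_j]=c[v_l^2,v_i]$. Applying this three times shows that the $v_i^2$ are central. Thus $T$ is a finite module over $\Bbbk[v_0^2,v_1^2,v_2^2]$.

Let $\mathcal H$ be the group of order 27 generated by $e_j\mapsto\zeta^je_j$ and $e_j\mapsto e_{j+1}$. Let $\iota e_j=e_{-j}$ and $G=\mathcal H\rtimes\langle\iota\rangle$. The group $G$ fixes $w$, so $T\#G$ is 3-CY [RRZ, Theorem 4.1].

The basic algebra of $T\#G$ is a Jacobian algebra. It is described by the computation in [BSW, §3], which applies to any invariant superpotential:

- The vertices are the irreducible representations of $G$.
- The space of arrows $X\to X'$ is dual to $\operatorname{Hom}_G(X,E\otimes X')$.
- The potential sends a cycle of three intertwiners to the trace of $X\to E^{\otimes3}\otimes X\xrightarrow{w}X$.

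This quiver with potential is therefore good. We now compute it.

Let $L_1,L_2$ be the trivial and sign characters of $G/\mathcal H$. Put $X_i=E^*\otimes L_i$ and $Y_i=E\otimes L_i$. Define elements of $\mathcal H$ by
$$\gamma_0e_j=\zeta^je_j,\qquad \gamma_ke_j=\zeta^{k(j+1)}e_{j-1}\quad(k=1,2,3).$$
They satisfy $\iota\gamma_k\iota=\gamma_k^{-1}$. We have $\operatorname{End}E=L_1\oplus Z_0\oplus\dots\oplus Z_3$, where $Z_k=\operatorname{span}(\gamma_k,\gamma_k^{-1})$. The $L_i,X_i,Y_i,Z_k$ are all the irreducibles, since $2+4\cdot9+4\cdot4=54$. There are single arrows
$$s_{jk}:Y_j\to Z_k,\qquad t_{ki}:Z_k\to X_i,\qquad p_i:Y_i\to L_i,\qquad q_i:L_i\to X_i .$$

All remaining arrows go from an $X_i$ to a $Y_j$. The space $(E^{\otimes3})^{\mathcal H}$ consists of the tensors $\sum_{i+j+l=0}u(j-l)\,e_i\otimes e_j\otimes e_l$, for functions $u:\mathbb Z/3\to\Bbbk$. The arrows $X_i\to Y_j$ are the linear forms on the even functions if $i=j$, and on the odd functions if $i\ne j$.

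Put $\ell_\gamma(u)=\langle w,(1\otimes\gamma\otimes\gamma^{-1})u\rangle$. The coefficient of $p_iq_i$ in the potential is $\ell_1$. The intertwiners for $s_{jk}$ and $t_{ki}$ have components $(\gamma_k,\pm\gamma_k^{-1})$ and $(\gamma_k^{-1},\pm\gamma_k)$, with signs $L_j(\iota)$ and $L_i(\iota)$. So the coefficient of $s_{jk}t_{ki}$ is $\ell_{\gamma_k}+(-1)^{i+j}\ell_{\gamma_k^{-1}}$. On functions of the relevant parity this equals $2\ell_{\gamma_k}$.

In the basis $\delta_0,\ \delta_1+\delta_{-1};\ \delta_1-\delta_{-1}$, and with $\vartheta=\zeta-\zeta^2$,
$$\tfrac13\ell_1=(c,2;0),\qquad \tfrac13\ell_{\gamma_0}=(c,-1;\vartheta),\qquad \tfrac13\ell_{\gamma_k}=(c/c_k,\,1+c_k;\,1-c_k)\quad(k=1,2,3).$$
Rescale the $s_{jk}$ so that the last coordinate of each coefficient is $1$. As arrows $g_{ij}:X_i\to Y_j$, take the restrictions of $(c/\vartheta,-1/\vartheta;1)$. Since $c\neq0$, the arrows $h_i=(c,2):X_i\to Y_i$ complete them to a basis. After rescaling the $p_i$, the potential is
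$$W_0=\sum_{i,j}g_{ij}s_{j0}t_{0i}+\sum_ih_ip_iq_i+\sum_{k=1}^3\Big(\sum_i(\alpha_kg_{ii}+\beta_kh_i)s_{ik}t_{ki}+g_{12}s_{2k}t_{k1}+g_{21}s_{1k}t_{k2}\Big),$$
where
$$\alpha_k=\frac{\vartheta(2+c_k)}{3c_k},\qquad\beta_k=\frac{1+c_k+c_k^2}{3c_k(1-c_k)}\ne0 .$$

### 4.2 Five mutations

From now on $k$ runs over $1,2,3$. None of the reduced quivers below has a loop or a 2-cycle.

**Mutate at $Z_0$, and rename it $H_2$.** The composite arrows eliminate the $g_{ij}$ by $g_{ij}=\xi_i\eta_j$, where $\xi_i=-t_{0i}^*$ and $\eta_j=s_{j0}^*$.

**Mutate at $X_2$, and rename it $H_3$.** The incoming arrows are $t_{k2},q_2$ and the outgoing arrows are $\xi_2,h_2$. The arrow $[q_2h_2]$ eliminates $p_2$. The arrow $[t_{k2}h_2]$ eliminates $s_{2k}=-\beta_k^{-1}h_2^*t_{k2}^*$. Put $m_k=[t_{k2}\xi_2]$, $y=\eta_2h_2^*$ and $y'=\xi_2^*$. The potential becomes
$$\begin{aligned}&\sum_k\Big((\alpha_k\xi_1\eta_1+\beta_kh_1)s_{1k}t_{k1}-\beta_k^{-1}\xi_1y\,t_{k2}^*t_{k1}+m_k\big(\eta_1s_{1k}+(y'-\alpha_k\beta_k^{-1}y)t_{k2}^*\big)\Big)\\&\qquad+h_1p_1q_1+[q_2\xi_2]y'q_2^* .\end{aligned}$$

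**Mutate at $Y_1$, and rename it $H_1$.** The incoming arrows are $\eta_1,h_1$ and the outgoing arrows are $s_{1k},p_1$. Put $x=h_1^*\xi_1$, $x'=\eta_1^*$ and $z_k=t_{k2}^*s_{1k}^*$. The arrow $[h_1p_1]$ eliminates $q_1$. The arrows $[h_1s_{1k}]$ and $[\eta_1s_{1k}]$ eliminate, in turn,
$$t_{k1}=-\beta_k^{-1}s_{1k}^*h_1^*,\qquad m_k=\beta_k^{-1}s_{1k}^*(\alpha_kx-\beta_kx').$$
The potential becomes
$$\sum_k\beta_k^{-2}\Big(xy-(\alpha_kx-\beta_kx')(\alpha_ky-\beta_ky')\Big)z_k+[\eta_1p_1]p_1^*x'+[q_2\xi_2]y'q_2^* .$$

**Mutate at $L_1$ and at $L_2$.** Each of these vertices has one incoming and one outgoing arrow. The last two terms disappear. The arrows $x'$ and $y'$ are replaced, up to sign, by paths $H_1\to L_1\to H_2$ and $H_2\to L_2\to H_3$.

The quiver is now $Q$. Rescale arrows so that $x=x_1$, $y=y_1$, $x'=-\vartheta x_2$ and $y'=-\vartheta y_2$. Since $\vartheta^2=-3$, the $k$-th bracket is
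$$\frac{1+c_k+c_k^2}{3c_k^2(1-c_k)^2}$$
times the $k$-th bracket of $W$. Rescaling $z_k$ gives $W$. Hence $(Q,W)$ is good, and its Jacobian algebra $A$ is 3-CY.

### 4.3 Growth and the noetherian property

Here $p(t)=(1-t^6)I-Mt+M^Tt^5$. Consider the vectors that are supported on the midpoints and sum to zero on each of the three groups of midpoints. They form a 4-dimensional space, on which $p(t)=1-t^6$.

On the orthogonal complement, $M$ acts as an oriented hexagon with weights $\sqrt2,\sqrt2,\sqrt2,\sqrt2,\sqrt3,\sqrt3$. With $s=t^6$, the determinant of $p$ on this complement is
$$(1-s)^6+14s(1-s)^4+48s^2(1-s)^2+24s^3-12(s+s^5)=(1-s)^4(1+s^2).$$
So the poles of $h(t)$ are roots of unity and have multiplicity at most 4. Thus $g\le4$, and Theorem C gives $g=3$.

The completion $\hat A$ is the endomorphism ring of a perfect complex over the completion of $T\#G$. The latter is module-finite over a commutative noetherian ring, so $\hat A$ is too. Every graded right ideal $J$ of $A$ satisfies $J\hat A\cap A=J$, and likewise on the left. So $A$ is graded noetherian, and hence noetherian. ∎

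## 5. The two starred types occur

Take vertices $0,1,2$, a loop $x$ at $0$, and arrows $a_i:0\to i$ and $b_i:i\to0$ for $i=1,2$. The incidence matrix is $M=[111|100|100]$. Put $Y_i=a_ib_i$ and $D=Y_1-Y_2$. Let $B$ be the Jacobian algebra of
$$W=x^2D-\tfrac12(Y_1^2-Y_2^2).$$
Its relations say exactly that $xD+Dx=0$ and that $z=x^2+b_1a_1+b_2a_2$ is central.

Over $\Bbbk[z]$ we therefore have the reduction system
$$x^2\to ze_0,\qquad b_ia_i\to ze_i,\qquad xY_1\to xY_2-Dx,\qquad xY_2a_1\to zxa_1+Dxa_1 .$$
It is compatible with the length-lexicographic order with $x>a_1>a_2$. The last rule resolves the ambiguity $xY_1a_1$. The other ambiguities are $x^3$, $x^2Y_1$ and $x^2Y_2a_1$. Each reduces in both ways to the same result, namely $zx$, $zY_1$ and $zY_2a_1$ respectively. By the diamond lemma [Be], the irreducible paths form a $\Bbbk[z]$-basis of $B$.

An irreducible path from $0$ to $0$ is an alternating word in $Y_1,Y_2$ followed by an initial segment of the word $xY_2xY_2\cdots$. Such a word can be followed by $a_1$ unless it ends in $Y_1$ or $xY_2$. An irreducible path from $0$ can be preceded by $b_i$ unless it begins with $a_i$. With $\Delta=(1-t^2)(1-t^3)$, the generating series of the irreducible paths are therefore
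$$\bar h_{00}=\frac{(1+t)(1+t^2)}\Delta,\quad \bar h_{01}=\frac{t(1+t)}\Delta,\quad \bar h_{11}=\frac1{1-t^4}+\frac{t^3}\Delta,\quad \bar h_{21}=\frac{t^2}{1-t^4}+\frac{t^3}\Delta .$$
The other entries follow from the symmetry $1\leftrightarrow2$ and the anti-automorphism $a_i\leftrightarrow b_i$.

Direct multiplication gives $(1+t^2-tM)\bar h=I$. Hence $h_B=\bar h/(1-t^2)=p(t)^{-1}$. Since $z$ is regular, both socles of $B$ vanish. A derivation-quotient algebra with Hilbert series $p^{-1}$ and zero socles is twisted 3-CY [RR, Lemma 8.6]. So $B$ satisfies (H).

Let $\tau$ be the involution that swaps the indices $1,2$ and sends $x$ to $\pm x$. Then $B\#\langle\tau\rangle$ is twisted 3-CY [LM] and has the same growth as $B$. Its basic algebra has one vertex for the orbit $\{1,2\}$ and two vertices $0_\pm$. The orbit vertex is joined to each of $0_\pm$ by one arrow in each direction. The loop $x$ gives a loop at each of $0_\pm$ if $\tau x=x$, and a 2-cycle between them if $\tau x=-x$. These are the two starred matrices.

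The resolution (1) for $B$ is $\tau$-equivariant, and $\tau W=-W$. So the resolution of a simple module $X$ of the skew group algebra ends, in degree 4, with the projective cover of $X\otimes\mathrm{sgn}$. The Nakayama permutation therefore swaps $0_+$ and $0_-$ and fixes the third vertex. Both starred types occur. ∎

## 6. Types that do not occur

In this section $A$ satisfies (H) with $n=3$ and $P=I$. The idea of using (F1) as an obstruction comes from [GR], as do Lemma 1 and Proposition 2(i).

**Lemma 1.** *If $d=3$ and the vertex $i$ lies on no 2-cycle through another vertex, then $i$ has no loop.*

*Proof.* A term of $\omega_i$ that begins or ends with a loop consists of three loops. The sum of these terms lies in $VR\cap RV$, and it is nonzero if $i$ has a loop. By (F1) it then equals $\omega_i$. So all arrows at $i$ are loops, contradicting connectedness. ∎

**Proposition 2.** *None of the following occurs with $P=I$.*

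- (i) $M=[121|102|200]$, $d=3$.
- (ii) $M=[230|102|400]$, $d=3$.
- (iii) $M=[120|21m|m00]$ with $m\ge1$, $d=3$.
- (iv) $M=[110|011|201]$, $d=4$.
- (v) $M=[110|011|100]$, $d=5$.

*Proof.* **(i)** Let $x$ be the loop. The relations in $R_{31}$ and $R_{12}$ have the forms $ex$ and $xa$. Then $0\neq exa\in e_3(RV\cap VR)e_2$, contradicting (F1).

**(ii)** Let $b$ be the arrow $2\to1$. Then $\rho'_b\in V_{11}a+V_{11}a'$ for some independent $a,a'\in V_{12}$. Since $\dim R_{21}=3>\dim bV_{11}$, there is a nonzero relation $\tau\in V_{23}V_{31}$. Since $\omega_1$ involves loops, (F1) gives
$$V_{12}V_{23}V_{31}\cap RV\cap VR=0. \tag{3}$$

Regard $a,a'$ as linear maps between the 2-dimensional spaces $V_{23}$ and $U=e_1A_2e_3$. By (3), $a\tau$ and $a'\tau$ are independent in $U\otimes V_{31}$. We claim that some $v\in V_{23}V_{31}\setminus\Bbbk\tau$ satisfies
$$av,\ a'v\in\operatorname{span}(a\tau,a'\tau)\subseteq U\otimes V_{31}.$$
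If $a$ is invertible, take $v=a^{-1}a'\tau$ and use Cayley–Hamilton. The general case follows because the dimension of the solution space is upper semicontinuous on the open set of pairs $(a,a')$ with $a\tau,a'\tau$ independent.

Write $av=a''\tau$ in $U\otimes V_{31}$. If $v$ were in $R$, then $av-a''\tau$ would violate (3). So $v\ne0$ in $A$, while $av=a'v=0$ in $A$. By (F2), $v=bq$ with $q\in V_{11}$ and $V_{31}q=0$. But $R_{31}=0$, so $q=0$, a contradiction.

**(iii)** The tensor $\omega_3\in V_{31}V_{12}V_{23}$ is a Kronecker module of dimension $(m,m)$. Its endomorphisms embed in $e_3(RV\cap VR)e_3$. The endomorphism ring has dimension at least $m$: this holds for a generic pencil, which is diagonalizable, and hence for every pencil. By (F1), $m=1$.

Let $x,y$ be the loops at $1,2$, and let $c:2\to3$ and $e:3\to1$ be the arrows at $3$. Then $\omega_3=efc$ with $f\in V_{12}$. So $ef=fc=0$ in $A$. Also $\sigma(f)\in\Bbbk f$, because $\sigma\omega=\omega$. Write
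$$\rho_x=B_1+\alpha x^2,\qquad \rho_y=B_2+\beta y^2,\qquad B_1\in V_{12}V_{21},\quad B_2\in V_{21}V_{12}.$$
By rotation invariance, the projections $R_{12}\to xV_{12}$ and $R_{21}\to V_{21}x$ have the same rank as $B_1$. Likewise $R_{12}\to V_{12}y$ and $R_{21}\to yV_{21}$ have the same rank as $B_2$.

Suppose $B_2$ is singular. Then there are nonzero relations $xa$ and $bx+\mu ce$. In $A$ we get $\mu cea=0$, so $\mu ea\in R$ by (F3). Thus $(bx+\mu ce)a$ is a nonzero element of $RV\cap VR$. It does not involve $y$, whereas $\omega_2$ does. This contradicts (F1). So $B_2$ is nonsingular, and by the mirror argument so is $B_1$. In particular, $xV_{12}=V_{12}y$ in $A$.

Extend $f$ to a basis $f,a$ of $V_{12}$. Write $B_2=b_1f+b_2a$ and $B_1=f'b_1+a'b_2$. The coefficient of a final $b_1$ in $\omega_1$ is $xf'+\sigma(f)y$, so $fy\in\Bbbk xf'$ in $A$. The two elements
$$f'y^2c\qquad\text{and}\qquad f'b_1ac=\beta a'y^2c-\alpha x^2ac$$
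both lie in $x^2V_{12}c=\Bbbk x^2ac$. Hence some nontrivial combination $v$ of $y^2$ and $b_1a$ has $f'vc=0$, and so $fyvc=0$.

By (F2), $yvc\in cA_3e_3=\Bbbk\,ceac$. The only relation ending at $3$ is $fc$, so right multiplication by $c$ on $Ae_2$ has kernel $Af$. Therefore $yv\in Af+Ae_3A$.

We now show that $y^3$ and $yb_1a$ are independent modulo $Af+Ae_3A$, which is the desired contradiction. The relevant part of the quotient is presented by the nine paths $y^3,\ yb_ia,\ b_ixa,\ b_iay,\ b_ify$ and by eight relations, coming from $y\rho_y,\ \rho_yy,\ V_{21}R_{12},\ R_{21}a$. The two expansions of $\omega_2$ give a linear dependence among these relations. So this space has dimension at least 2. The relations $V_{21}R_{12}$, $R_{21}a$ and $y\rho_y$ show that $y^3$ and $yb_1a$ span it. Hence they are independent.

**(iv)** Let $x,y,z$ be the loops at $1,2,3$, and let $a:1\to2$ and $b:2\to3$. The space $e_1A_3e_3$ is 1-dimensional. If both $xab$ and $abz$ were relations, then $xabz$ would contradict (F1). Passing to $A^{\rm op}$ if necessary, assume $xab\ne0$. Then $ayb\in\Bbbk\,xab$ in $A$.

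The Hilbert series gives $\dim e_3A_2e_1=4$ and $\dim e_1A_4e_1=3$. So $abf=0$ for some nonzero $f\in e_3A_2e_1$. Then $v=bf$ satisfies $av=ayv=0$.

Every term of $\rho'_b$ ends in $a$ or $ay$. So (F2) gives $v=bq$ with $q\in e_3A_2e_1$ and $zq=0$. Since $R_{31}=0$, we get $q=0$. Thus $bf$ spans $R_{21}$.

It follows that $\omega_2$ has no term in $ybV_{31}a$. By rotation it has none in $bV_{31}ay$. So $\rho'_y\in\Bbbk y^3$ and $y^4\in RV\cap VR$, contradicting (F1).

**(v)** By (F3), the series $h_{23}-th_{33}$ has nonnegative coefficients. Cramer's rule gives $\det p=(1-t)^2(1-t^3)(1-t^5+t^{10})$ and
$$h_{23}-th_{33}=\frac{t^2(1+t^4-t^5)}{(1-t)(1-t^5+t^{10})}.$$
The reciprocal of the denominator has coefficients $1,0,0$ in degrees $19,20,24$. So the coefficient of $t^{26}$ is $-1$, a contradiction. ∎

## 7. Proof of Theorem B

All the listed types exist, by [GR] and Section 5. If $n\le2$ or $P\ne I$, then $P$ has at most two orbits. Theorem C gives $g=3$ and $d\in\{3,4\}$. It settles $n=1$, and for $n=2,3$ the lists in [GR, §§4–5] then apply.

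From now on $n=3$ and $P=I$. Put $\ell_i=M_{ii}$, $L=\sum\ell_i$ and $a_i=\lambda-\ell_i$. Write $\chi_M$ for the characteristic polynomial of $M$.

### 7.1 Symmetric $M$

By Theorem C, $g=3$ and the spectral radius is $\lambda\in\{2,3\}$. So $1\le a_i\le\lambda$. The matrix $M-(\lambda-2)I$ has spectrum in $[-2,2]$; for $d=3$ this follows from $\det p=t^3(1-t)^3\chi_M(1+t+t^{-1})$. Its rows therefore have Euclidean length at most 2. By connectedness, its off-diagonal entries are at most 1.

So the underlying graph is a triangle or a path. For a triangle, $\chi_M(\lambda)=0$ reads $a_1a_2a_3=a_1+a_2+a_3+2$, with solutions $(2,2,2)$ and $(1,3,3)$. For a path with middle vertex 1, it reads $a_1a_2a_3=a_2+a_3$, with solutions $(2,1,1)$ and $(1,2,2)$. These give the seven symmetric matrices in the last row of the table.

### 7.2 An equation and an inequality

Now let $M\ne M^T$. The kernel of $p(1)=M^T-M$ is spanned by
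$$r=(r_1,r_2,r_3)=(x,y,z)=(M_{23}-M_{32},\ M_{31}-M_{13},\ M_{12}-M_{21}).$$
This kernel contains the nonzero nonnegative vector $\lim_{t\to1^-}(1-t)^gh(t)\mathbf 1$. After relabelling we may assume $r\ge0$, so that
$$M=\begin{pmatrix}\ell_1&m_3+z&m_2\\ m_3&\ell_2&m_1+x\\ m_2+y&m_1&\ell_3\end{pmatrix},\qquad m_i\ge0 .$$
By relabelling and passing to $A^{\rm op}$, we may permute the triples $(\ell_i,m_i,r_i)$ arbitrarily. Put $\gamma_i=m_i(m_i+r_i)$, $\gamma=\sum\gamma_i$ and $\Pi=\prod(m_i+r_i)$.

For a symmetric $3\times3$ matrix $B$ we have $\det(B-K)=\det B+\frac14r^TBr$. Hence (2) gives
$$\det F=\epsilon^3\chi_S(\nu)+\tfrac14\epsilon\,r^T(\nu-S)r. \tag{4}$$
The adjugate of $F$ is nonzero at $\epsilon=0$, so $g$ is the order of vanishing of (4). Since $g\ge3$, we get $r^T(\lambda-S)r=0$. That is,
$$T:=\sum a_ir_i^2=3xyz+2(m_1yz+m_2xz+m_3xy). \tag{5}$$
Note that $T\le3\Pi$. Now $\det F=\kappa\epsilon^3+O(\epsilon^5)$ with $\kappa=\chi_M(\lambda)+\theta|r|^2$. Since $\det p>0$ on $(0,1)$,
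$$\kappa=a_1a_2a_3-\sum a_i\gamma_i-\Pi-m_1m_2m_3+\theta|r|^2\ \ge0. \tag{6}$$
Moreover, $g=3$ if and only if $\kappa>0$.

### 7.3 All $r_i$ are positive

Suppose $z=0$. The $(3,3)$ cofactor of $F$ is $\epsilon^2\big((\nu-\ell_1)(\nu-\ell_2)-m_3^2\big)$, and $h_{33}\ge1$ on $(0,1)$. Hence $a_1a_2\ge m_3^2$, and equality forces $\kappa=0$.

If also $y=0$, then (5) gives $a_1=0$. So $m_3=0$, and symmetrically $m_2=0$. Then $Q$ is disconnected. Thus $y>0$, and likewise $x>0$.

Now (5) reads $a_1x^2+a_2y^2=2m_3xy$. Together with $a_1a_2\ge m_3^2$ and the AM–GM inequality, this gives $a_1=m_3y/x$ and $a_2=m_3x/y$. So $(\lambda-\ell_1)(\lambda-\ell_2)=m_3^2$. Hence $\lambda\in\{2,3\}$ and $\kappa=0$. The equation $\kappa=0$ becomes
$$\theta xy(x^2+y^2)=m_3(xy+m_1y+m_2x)^2 .$$
Thus $m_3>0$. The integers $a_1,a_2\in\{1,2,3\}$ have square product, so they are equal and $x=y$. Then $2\theta x^2=m_3(x+m_1+m_2)^2$ with $\theta\in\{\frac14,1\}$. This forces $d=3$, $m_3=2$, $m_1=m_2=0$ and $\ell_1=\ell_2=1$. Lemma 1 gives $\ell_3=0$, which contradicts Proposition 2(iii).

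So $x,y,z\ge1$. In particular, $\gamma_i\ge2$ whenever $m_i\ne0$.

### 7.4 The case $d=3$

Here $\nu=1+t+t^{-1}$ and $\epsilon^2=(\nu-3)/(\nu+1)$. Equations (4) and (5) give
$$\det p=t^3(1-t)^3\psi(\nu),\qquad \psi=\chi_M+|r|^2 .$$
So the roots of $\psi$ are $1+k_j$ with $k_j\in[-2,2]$, and $\psi(-1)\le0\le\psi(3)$.

We have $\sum k_j=L-3$ and $\sum k_j^2=\operatorname{tr}(M-I)^2$. For a fixed sum, $\sum k_j^2$ is largest when two of the $k_j$ are $\pm2$. Hence
$$\sum(\ell_i-1)^2+2\gamma\le\begin{cases}12&\text{if }L\in\{1,5,9\},\\9&\text{otherwise.}\end{cases} \tag{7}$$
In particular $\gamma\le5$. So each $m_i\le1$, and at most two of the $m_i$ are nonzero.

**Case $m=(0,0,0)$.** Lemma 1 gives $L=0$, and (5) is Markov's equation. These matrices are in the table, and $\kappa=27$.

**Case $m=(0,0,1)$.** Lemma 1 gives $\ell_3=0$. Factor out vertex 3 and all loops. At most $L$ relations remain, and each involves a single element of $V_{12}$. Factor out those elements as well. This shows that $A$ maps onto a path algebra with at least $z+1-L$ arrows $1\to2$ and one arrow back. Finite GK dimension forces $z\le L$, and then (7) forces $z\le2$.

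Assume $\ell_1\ge\ell_2$, and put $c=\psi(0)=x^2+y^2+z^2-(z+1)xy$. The Hilbert series gives $\dim e_3A_3e_3=1+z^2-c$. Together with (5) and $\psi(-1)\le0\le\psi(3)$, this yields
$$\ell_1x^2+\ell_2y^2-xy=3c,$$
$$3(z+1-a_1a_2)\le c\le\min\{1+z^2,\ (1+\ell_1)(1+\ell_2)-z-1\}.$$
In particular $a_1a_2\ge2$, so $L\le3$.

Let $z=1$. Then $c=(x-y)^2+1\le2$. If $x=y$, then $(L-1)x^2=3$, which is impossible. If $|x-y|=1$, then $(\ell_1,\ell_2)$ is $(1,1)$ or $(2,1)$. These give $xy=5$ and $x(x+y)=5$ respectively, and both are impossible.

Let $z=2$. Then $L\ge2$, which leaves three possibilities for $(\ell_1,\ell_2)$.

* For $(1,1)$ we get $c\le1$, $(x-y)^2=2c-2$ and $xy=c+2$. So $x^2=3$, which is impossible.
* For $(2,1)$ we get $c=3$ and $x(x+2y)=10$, which is impossible modulo 4.
* For $(2,0)$ we get $c=0$ and $(x,y)=(2,4)$. Proposition 2(ii) excludes this.

**Case $m=(0,1,1)$.** Here $\gamma=2+y+z$.

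If $\gamma=5$, take $(y,z)=(1,2)$. By (7), $(a_1,a_2,a_3)$ is a permutation of $(2,3,3)$ or of $(2,1,1)$. Equation (5) reads $a_1x^2-12x+a_2+4a_3=0$. Its reduced discriminant is one of $6,-6,3,26,30,27$, and none of these is a square.

So $y=z=1$. Then $a_2+a_3=7x-a_1x^2$ and
$$\psi(\nu)=\prod(\nu-\ell_i)-2(\nu-\ell_2)-2(\nu-\ell_3)+x^2-4x+2 .$$
With $\ell_2\ge\ell_3$, the solutions $(x;\ell_1,\ell_2,\ell_3)$ allowed by (7) are
$$(1;1,1,0),\quad(1;0,1,1),\quad(3;1,2,1),\quad(2;1,0,0).$$
The first two have $\psi(-1)>0$, and the third has $\psi(3)<0$. Proposition 2(i) excludes the fourth.

### 7.5 The case $d\ge4$

**Step 1: every $\ell_i\le1$.** For $d\ge6$ this is the loop bound.

For $d=5$, the fourth power sum of the 15 reciprocal roots of $\det p$ is $\operatorname{tr}M^4-4L$. Counting closed walks shows that this is at least $\sum\ell_i^4$. So $\sum\ell_i^4\le15$.

For $d=4$, suppose some $a_i=0$. Then (6) gives $|r|^2\ge4\Pi\ge4xyz$. Let $r_j$ be the largest entry of $r$, and let $u,v$ be the other two. The quadratic $X^2-4uvX+u^2+v^2$ is negative at $\max(u,v)$ and at $3uv$. Hence $r_j>3uv$.

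If $a_j\ge1$, then $r_j^2\le T\le\frac34|r|^2$, so $r_j^2\le6u^2v^2$. If $a_j=0$, then $3uvr_j\le T\le2(u^2+v^2)$. Both contradict $r_j>3uv$.

Now $a_i\ge\lambda-1$ for all $i$, so $(\lambda-1)|r|^2\le T\le3\Pi$. Then (6) gives
$$a_1a_2a_3\ge\sum a_i\gamma_i+\eta\,\Pi,\qquad\eta=1-\frac{\lambda(\lambda+1)}8 . \tag{8}$$
Here $\eta=\frac14$ for $d=4$, $\eta\ge\frac49$ for $d\ge5$, and $\eta\ge\frac{17}{32}$ for $d\ge6$.

**Step 2: every $m_i=0$.** Suppose $m_3\ge1$. By (8), $a_1a_2>\gamma_3\ge2$, so $\ell_1=\ell_2=0$ and $m_3=1$. A second nonzero $m_i$ would give $L=0$ and $\lambda^2>\gamma\ge4$. So $m_1=m_2=0$.

* If $d\ge6$, then $a_3(\lambda^2-\gamma_3)\le\frac38<\eta\Pi$. This contradicts (8).
* If $d=5$, the relations between vertices 1 and 2 have length 4, so by parity all their terms pass through vertex 3. Also $R_{11}=R_{22}=0$. Hence $A/(e_3)$ is a path algebra of exponential growth.
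* If $d=4$, the nonzero spaces $R_{13}$ and $R_{32}$ force a loop $w$ at vertex 3. They contain relations $\rho w$ and $w\rho'$ with $\rho\in V_{12}V_{23}$ and $\rho'\in V_{31}V_{12}$. By (F1), $\rho w\rho'\in\omega_1V$. This is impossible, because $\omega_1$ involves the arrow $2\to1$.

**Step 3: $L\geq1$.** If $L=0$, then $3\mid d$, and (8) gives $xyz\le6$. The condition $\lambda=3xyz/|r|^2>1$ leaves $r=(1,2,2)$ or $(1,2,3)$, up to order. The first gives $d=8$, which is not divisible by 3. The second gives $\lambda=\frac97$, which violates (8).

**Step 4: $d=4$.** Suppose $d\ge5$, so that $\lambda\le\frac53$. Then (8) excludes $L=3$. For $L=2$ it forces $r=(1,1,1)$, and (5) gives $d=5$. Proposition 2(v) excludes this.

For $L=1$, take $\ell_1=1$. Then $xyz\le4$ and $\lambda=(3xyz+x^2)/|r|^2$. Up to swapping $y$ and $z$, this has the form $d/(d-2)$ in only three cases.

* $r=(1,1,1)$ and $\lambda=\frac43$. Then $\kappa=-\frac5{18}$, contradicting (6).
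* $r=(1,2,1)$ and $\lambda=\frac76$. This contradicts (8).
* $r=(2,1,1)$ and $d=5$. Then $\dim R_{32}=2$, but there is only one path of length 4 from 3 to 2.

**Step 5: $M=I+C$.** For $d=4$, equations (5) and (6) give
$$xyz+\sum_{\ell_i=0}r_i^2\le4a_1a_2a_3 .$$

* If $\ell=(1,0,0)$, then $x^2+2y^2+2z^2=3xyz$ and $xyz+y^2+z^2\le16$. Reducing modulo 3, we may take $z=3$. Then $y=1$ and $x\le2$, which gives no solution.
* If $\ell=(1,1,0)$, then $x^2+y^2+2z^2=3xyz$ and $xyz+z^2\le8$. The case $z=1$ is impossible modulo 4. The case $z=2$ has $xy\le2$ and gives no solution.
* If $\ell=(1,1,1)$, then $|r|^2=3xyz$ and $xyz\le4$. So $r$ is $(1,1,1)$ or a permutation of $(1,2,1)$. Proposition 2(iv) excludes the latter.

Thus $M=I+C$, and $\kappa=\frac34$.

Every surviving matrix is in the table, and $g=3$ in each case. This proves Theorem B. ∎
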